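# Presentations of two-dimensional bordism bicategories with arbitrary tangential structure and singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schommer-Pries gave finite presentations of the oriented and unoriented two-dimensional bordism bicategories. We give a presentation for every tangential structure and every system of line and point singularities. This proves the cobordism hypothesis with singularities in dimension two for bicategorical targets. We also determine exactly which tangential structures have a finitely presented bordism bicategory.

## 1. Introduction

### Previous results

Schommer-Pries [SP] presented the oriented and unoriented bordism bicategories as symmetric monoidal bicategories. This classifies the corresponding field theories with any target. Presentations were later found for:

- framings, by Pstrągowski [P];
- $r$-spin structures, by Carqueville and Szegedy [CS];
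- oriented or unoriented surfaces mapping to a $K(G,1)$, by Sözer [So].

See [MS, §1.4] for the status of other structures in this setting.

Lurie [L, Theorems 2.4.18 and 4.3.11] stated the cobordism hypothesis with tangential structures and with singularities, and sketched proofs. Grady and Pavlov [GP1, GP2] give a proof of the nonsingular statement for their own model of the bordism $(\infty,d)$-category.

With singularities, Masuda [M] proves a version for categorical spectra defined by iterated extensions, assuming the nonsingular hypothesis. For geometrically defined bordism categories, Stewart [St] treats the statement as a hypothesis. Assuming the nonsingular case, he shows that it is equivalent to a conjecture about oplax transformations.

### New results

A *singularity datum* $\mathbf S$ (§2.1) involves three CW complexes. The complex $B_0$ carries a rank two vector bundle $\xi$ and gives the tangential structure on surfaces. The complexes $B_1$ and $B_2$ parametrize singular lines and singular points, with their links. This covers boundaries, domain walls, junctions and foams. When $B_1=B_2=\emptyset$ we write $\mathrm{Bord}(\xi)$ for $\mathrm{Bord}(\mathbf S)$.

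**Theorem 1.** For every singularity datum $\mathbf S$, the symmetric monoidal bicategory $\mathrm{Bord}(\mathbf S)$ has a presentation with one item for each cell, as follows. Cells not listed contribute nothing.

| | 0-cell | 1-cell | 2-cell | 3-cell |
|---|---|---|---|---|
| $B_0$ | fully dualizable object | adjoint equivalence | invertible 2-morphism | relation |
| $B_1$ | 1-morphism with an adjoint | invertible 2-morphism | relation | |
| $B_2$ | 2-morphism | relation | | |

Here "fully dualizable object" means a copy of the finite framed presentation of [P]. The sources, targets and relations are determined by the attaching maps, as specified in §4 and §5.

For example, $\mathbb{RP}^2\to B\mathrm{Pin}^-(2)$ is 3-connected, being the fibre of $B\mathrm{Pin}^-(2)\to B\mathrm{Spin}(3)$. So a $\mathrm{Pin}^-$ theory consists of a fully dualizable object, an equivalence with its dual, and one invertible 2-morphism, with no further relation.

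Write $\mathrm{Map}(C,D)$ for the 2-groupoid of symmetric monoidal functors, regarded as a space. Write $D^{\rm fd}$ for the 2-groupoid of fully dualizable objects, and $\mathrm{Fr}\,\xi$ for the frame bundle. The links $Y_p$ and $\Lambda_b$ are defined in §2.1.

**Corollary 2.** For every symmetric monoidal bicategory $D$ there is a natural $O(2)$-action on $D^{\rm fd}$, and
$$\mathrm{Map}(\mathrm{Bord}(\xi),D)\simeq \mathrm{Map}_{O(2)}(\mathrm{Fr}\,\xi,D^{\rm fd}).$$
Extending a theory $Z$ to $\mathrm{Bord}(\mathbf S)$ amounts to choosing a flat $O(1)$-equivariant family of 1-morphisms $1\to Z(Y_p)$ with adjoints, and then a flat family of 2-morphisms $\mathrm{id}_1\Rightarrow Z(\Lambda_b)$.

The next theorem gives the exact range in which Schommer-Pries's finiteness result holds. Write $B_{\le2}$ for the Postnikov 2-type of $B$.

**Theorem 3.** Let $\xi$ and $\xi'$ be rank two bundles over CW complexes $B$ and $B'$.

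(a) $\mathrm{Bord}(\xi)$ has a presentation with finitely many generators if and only if $B_{\le2}$ is homotopy equivalent to a complex with finite 2-skeleton.

(b) It has a finite presentation if and only if $B_{\le2}$ is homotopy equivalent to a complex with finite 3-skeleton.

(c) $\mathrm{Bord}(\xi)\simeq\mathrm{Bord}(\xi')$ if and only if $B_{\le2}\simeq B'_{\le2}$ over $BO(2)$.

Thus every compact Lie structure group gives a finite presentation. For oriented surfaces with a $G$-bundle, $G$ discrete, there is a finite presentation exactly when $G$ is of type $F_3$. Stallings's group [Sta] gives a bordism bicategory that is finitely generated but not finitely presented.

**Corollary 4.** Let $k$ be an algebraically closed field. Equivalence classes of $\xi$-theories valued in $k$-algebras, bimodules and intertwiners correspond to isomorphism classes of pairs consisting of a finite covering $\hat B\to B$ and a class in $H^2(\hat B;k^\times)$. Loops reversing the orientation of $\xi$ act on $k^\times$ by inversion.

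To my knowledge, the singular case of Theorem 1 and Corollary 2 has not been proved before, and Theorem 3 has not been stated. The nonsingular case of Corollary 2 is the bicategorical form of the statement in [L, GP2], proved here directly in the setting of [SP]. We do not treat $(\infty,2)$-categorical targets. The only case of the cobordism hypothesis that we use is the framed case proved in [P].

## 2. Preliminaries

### 2.1 The bordism bicategories

Let $\xi$ be a rank two bundle over a space $B$. A *$\xi$-structure* on an $m$-manifold $M$ is a continuous fibrewise isomorphism $TM\oplus\mathbb R^{2-m}\to\xi$.

The symmetric monoidal bicategory $\mathrm{Bord}(\xi)$ is built as in [SP, §3.1] from 0-manifolds, 1-bordisms and 2-bordisms with $\xi$-structure. Structures on 2-bordisms are constant along the vertical boundary. The 2-bordisms are taken up to diffeomorphism and homotopy of the structure, both relative to the boundary. The cases $B=BO(2)$, $BSO(2)$ and a point give the unoriented, oriented and framed bicategories. We do not distinguish $GL_2$ from $O(2)$.

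As in [L, §4.3], we describe a singular manifold by its singular locus and the complement of a neighbourhood of that locus.

**Lines.** We are given a line bundle $\lambda$ over $B_1$, a finite covering $\pi:Y\to B_1$, and a fibrewise isomorphism $\pi^*\lambda\oplus\mathbb R\to\xi$.

Let $\mathrm{Cob}(\lambda)$ be the symmetric monoidal bicategory of 0-manifolds and 1-bordisms with $\lambda$-structure. Its 2-cells are diffeomorphisms together with homotopies of structure, up to deformation. Pulling back the covering gives a symmetric monoidal functor
$$\mathrm{Cob}(\lambda)\to\mathrm{Bord}(\xi),\qquad L\mapsto Y_L=L\times_{B_1}Y.$$

The bicategory $\mathrm{Bord}(\xi,Y)$ has the same objects as $\mathrm{Bord}(\xi)$. A 1-morphism $X\to X'$ is a pair $(P,W)$, with $P$ an object of $\mathrm{Cob}(\lambda)$ and $W:X\sqcup Y_P\to X'$. A 2-morphism $(P,W)\Rightarrow(P',W')$ is a class $[L,\sigma]$, where
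$$L:P\to P',\qquad \sigma:W\Rightarrow W'\circ(\mathrm{id}_X\sqcup Y_L),$$
modulo changing $L$ by 2-cells of $\mathrm{Cob}(\lambda)$. Collapsing the fibres of $Y_L\to L$ produces the singular surface.

**Points.** We are given a bundle $\Lambda$ over $B_2$ of closed singular 1-manifolds, that is, of 1-morphisms $\Lambda_b:\emptyset\to\emptyset$ of $\mathrm{Bord}(\xi,Y)$. Parallel transport makes $\Lambda$ a functor on the fundamental groupoid of $B_2$.

The bicategory $\mathrm{Bord}(\mathbf S)$ has the objects and 1-morphisms of $\mathrm{Bord}(\xi,Y)$. A 2-morphism $f\Rightarrow g$ is a class $[Q,\theta]$, where $Q$ is a finite set mapping to $B_2$ and
$$\theta:f\sqcup\bigsqcup_{q\in Q}\Lambda_q\Rightarrow g$$
is a 2-morphism of $\mathrm{Bord}(\xi,Y)$. We divide by bijections of $Q$ and by moving labels along paths. Coning off each $\Lambda_q$ produces the singular surface.

In both bicategories, composition is gluing and the tensor product is disjoint union.

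### 2.2 Presentations

Write $F(\mathcal P)$ for the symmetric monoidal bicategory with presentation $\mathcal P$. We use three results.

**(F1)** [SP, §2.5] A symmetric monoidal functor is an equivalence if and only if it is essentially surjective and induces equivalences of hom categories.

**(F2)** [SP, §2.11] $\mathrm{Map}(F(\mathcal P),D)$ is equivalent to the 2-groupoid $\mathcal P(D)$ of assignments of values to the generators satisfying the relations. In particular, every functor out of $F(\mathcal P)$ is equivalent to a strict one.

**(F3)** [P, Theorems D and E] The framed bordism bicategory is finitely presented. Evaluation at the positive point is an equivalence $\mathrm{Map}(\mathrm{Bord}^{\rm fr},D)\simeq D^{\rm fd}$.

If $\mathcal P\subset\mathcal Q$, the restriction $\mathcal Q(D)\to\mathcal P(D)$ is a fibration: equivalences and invertible modifications lift by conjugating the values of the new generators. This has two consequences. First, amalgams of presentations give homotopy pullbacks of mapping spaces. Second, the effect of adjoining generators and relations to a symmetric monoidal bicategory does not depend on how that bicategory was presented.

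The *tautological presentation* $\mathcal T_B$ has as generators all points of $\mathrm{Fr}\,\xi$, all structured 1-bordisms between words in these points, and all structured 2-bordisms between composites of those. Its relations are all equations true in $\mathrm{Bord}(\xi)$. By (F1), $F(\mathcal T_B)\simeq\mathrm{Bord}(\xi)$.

We also have *homotopy invariance*: a bundle map covering a 3-connected map induces an equivalence of bordism bicategories. Indeed, the map on frame bundles is 3-connected. So structures on manifolds of dimension at most two, and homotopies of such structures, lift up to homotopy relative to the boundary. Now apply (F1).

### 2.3 Wiring diagrams

A 1-morphism of $F(\mathcal P)$ has a *wiring diagram*. This is an acyclic directed graph with ordered ports. Its boxes are the occurrences of generating 1-morphisms, and its wires are labelled by generating objects.

**Lemma 5.** Suppose $\mathcal P$ has only generating objects and 1-morphisms. Then the 2-cells $f\Rightarrow g$ of $F(\mathcal P)$ correspond bijectively to isomorphisms of their wiring diagrams.

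*Proof.* By [SP, §2.13] we may work in the quasistrict symmetric monoidal 2-category on $\mathcal P$. By [SP, §2.12.2], its 1-morphisms are wiring diagrams with a total order on the boxes compatible with the wires. Its 2-cells are composites of interchangers, each swapping two consecutive unconnected boxes. So a 2-cell over a given isomorphism of diagrams is represented by a path of linear extensions of the poset of boxes.

Three relations hold among swaps:

- Swapping a pair twice is the identity, by naturality of the braiding.
- Disjoint swaps commute, by the interchange law.
- The braid relation holds, by naturality of the interchanger.

The linear extensions are the chambers cut out by the hyperplanes $x_i=x_j$ in the convex cone $\{x_i<x_j\text{ for }i\prec j\}$. A generic path in the cone gives a sequence of swaps. A generic homotopy changes it by the three relations above. Hence any two linear extensions are joined by a path, unique modulo these relations. ∎

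We call the images of these 2-cells in any $F(\mathcal P)$ *structural*. They are natural with respect to 2-cells applied to subdiagrams. Every 2-cell of $F(\mathcal P)$ is a vertical composite of structural cells and cells
$$\Gamma[\theta]:\Gamma[d]\Rightarrow\Gamma[d'],$$
where $\theta:d\Rightarrow d'$ is a generator and $\Gamma$ is a diagram with one hole. We omit structural cells from formulas.

### 2.4 One-point objects

**Lemma 6.** Invertible 2-morphisms of $\mathrm{Bord}(\xi)$ are cylinders, and equivalent objects have the same number of points. The 2-groupoid of one-point objects, equivalences and invertible 2-morphisms is equivalent to the fundamental 2-groupoid of $\mathrm{Fr}\,\xi$. Under this equivalence, paths are structured intervals and homotopies are structured squares.

*Proof.* Let $S:W\Rightarrow W'$ have inverse $S'$. In the sequence
$$W\to S\to S\cup S'\to S\cup S'\cup S,$$
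both composites of two consecutive maps are homotopy equivalences. Hence $W\to S$ is one, and likewise $W'\to S$. By the classification of surfaces, $S$ is a cylinder.

An equivalence between objects therefore has no circles and no arcs with both ends on one side, since these would survive composition with its inverse. The last statement follows because diffeomorphisms of an interval or a square fixing the boundary are isotopic to the identity [Sm]. ∎

## 3. A van Kampen theorem

The following is a bicategorical counterpart of the locality theorem of [GP1]. The proof does not use that theorem.

**Theorem 7.** Let $B=U\cup V$ be an open cover, and put $F=F(\mathcal T_U\cup_{\mathcal T_{U\cap V}}\mathcal T_V)$. The realization $R:F\to\mathrm{Bord}(\xi)$ is an equivalence.

*Proof.* The functor $R$ is essentially surjective. Every object of $F$ is equivalent to a word in points over $U$ tensored with a word in points over $V$. Each point has a dual in $F$ lying over the same point of $B$. By moving factors between source and target, it suffices to show that $R$ is an equivalence on $F(X,X')$ when $X$ lies over $U$ and $X'$ lies over $V$.

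**Normal forms.** A *normal form* is a composite
$$X\xrightarrow{a}P\xrightarrow{b}X'$$
with $a$ over $U$, $P$ over $U\cap V$, and $b$ over $V$. Every structured 1-bordism $X\to X'$ is isomorphic to one: cut it at finitely many points into a part over $U$ containing $X$ and a part over $V$ containing $X'$.

A *normal cell* $ba\Rightarrow b'a'$ is a 2-cell of $F$ of the form
$$n(L,\alpha,\beta)=(b'\alpha)\circ(\beta a).$$
Here $L:P\to P'$ lies over $U\cap V$, the cell $\alpha:La\Rightarrow a'$ lies over $U$, and $\beta:b\Rightarrow b'L$ lies over $V$.

Identities are normal. By the interchange law, composites of normal cells are normal:
$$n(L',\alpha',\beta')\circ n(L,\alpha,\beta)=n(L'L,\ \alpha'\circ L'\alpha,\ \beta'L\circ\beta).$$
For $\gamma:L\Rightarrow L'$ over $U\cap V$ we also have
$$n(L,\ \alpha'\circ\gamma a,\ \beta)=n(L',\ \alpha',\ b'\gamma\circ\beta).\tag{1}$$

**Claim A.** *$R$ maps the normal cells $ba\Rightarrow b'a'$ bijectively onto the 2-morphisms $R(ba)\Rightarrow R(b'a')$.*

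Let $S$ be such a 2-bordism, with its source at the bottom. Write $h$ for its structure and also for the underlying map $S\to B$. Choose disjoint collars of the source and target. Let $A=a\times[0,1]$ and $A'=b'\times[0,1]$ be their parts over $a$ and $b'$, with height increasing upward. After a homotopy, $h$ is independent of height on $A\cup A'$.

Let $S^\circ$ be the closure of $S\setminus(A\cup A')$. Its boundary has three parts:

- the *sides* $(P\sqcup P')\times[0,1]$, which map to $U\cap V$;
- $\partial_+$, made of $a\times1$, $a'$ and part of the vertical boundary over $X$, which maps to $U$;
- $\partial_-$, made of $b$, $b'\times0$ and part of the vertical boundary over $X'$, which maps to $V$.

A *cut* is a decomposition $S^\circ=S^-\cup_LS^+$ along a compact 1-manifold $L$ such that
$$\partial_\pm\subset S^\pm,\qquad h(S^+)\subset U,\qquad h(S^-)\subset V.$$
We require $L$ to meet each side once, horizontally and at a common height $s\in(0,1)$, and otherwise to avoid the boundary.

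Cuts exist. The closed sets $\partial_+\cup h^{-1}(B\setminus V)$ and $\partial_-\cup h^{-1}(B\setminus U)$ are disjoint. Take a regular level $s\in(0,1)$ of a smooth function that is $1$ on the first set, $0$ on the second, and equal to the height near the sides.

Given a cut, equip $L$ with the structure induced by $h$ and a normal vector pointing into $S^+$. Put
$$\alpha=S^+\cup(a\times[s,1]),\qquad \beta=S^-\cup(b'\times[0,s]).$$
The remaining pieces $a\times[0,s]$ and $b'\times[s,1]$ are identities. So $R\,n(L,\alpha,\beta)=[S,h]$, which proves surjectivity. Conversely, every normal cell arises from a cut of its glued surface.

*The cell does not depend on the cut.* Given two cuts, the closed set $S_1^+\cup S_2^+$ is disjoint from $\partial_-\cup h^{-1}(B\setminus U)$. Separating these sets as above gives a third cut lying strictly below both. The region between the third cut and either original cut maps to $U\cap V$. It is a 2-bordism $\gamma$ whose vertical boundary lies in the sides. Equation (1) shows that the resulting cells agree.

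*The cell is unchanged by a homotopy $h_t$ fixed on $\partial S\cup A\cup A'$.* A cut for $h_t$ remains a cut for nearby $t$. By compactness and the previous paragraph, we may assume that one cut $L$ works for all $t$. The homotopy on $L$ defines a structured cylinder $\gamma:L_0\Rightarrow L_1$ over $U\cap V$. The homotopies on the two pieces give $\alpha_0=\alpha_1\circ\gamma a$ and $\beta_1=b'\gamma\circ\beta_0$. Apply (1).

Now suppose two normal cells have the same image. By uniqueness of collars, we may identify their surfaces so that $A$ and $A'$ agree. The two structures are homotopic relative to $\partial S$. Since $A\cup A'$ deformation retracts onto its intersection with $\partial S$, the homotopy can be fixed on $A\cup A'$ as well. So the cells are equal. This proves Claim A.

It follows that the inverse of an invertible normal cell $n$ is normal. Indeed, choose a normal $m$ with $R(m)=R(n)^{-1}$. Then $mn=\mathrm{id}$ by Claim A.

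**Claim B.** *Each $f\in F(X,X')$ has an isomorphism $\nu_f$ to a normal form, such that $\nu_g\theta\nu_f^{-1}$ is normal for every $\theta:f\Rightarrow g$.*

Colour each box of a wiring diagram $U$ or $V$, so that a box is a generator of the tautological presentation of its colour. Count the input as coloured $U$ and the output as coloured $V$.

Call a wire *shared* if its label lies over $U\cap V$. A wire whose ends have different colours is shared. Call the colouring *monotone* if no wire runs from $V$ to $U$. In that case, grouping the boxes by colour gives a structural isomorphism to a normal form.

For each point $p$ over $U\cap V$, fix an isomorphism over $U\cap V$ from $\mathrm{id}_p$ to a zigzag made of one coevaluation box and one evaluation box. A *reduction* of $f$ replaces each shared wire by a chain of zero or more such zigzags, and then groups the boxes according to a monotone colouring.

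Reductions exist. Insert one zigzag in every shared wire, colour the new coevaluations $U$, and colour the new evaluations $V$. Every shared wire now starts at a $U$-box or ends at a $V$-box. So any permitted colouring of the original boxes is monotone.

Any two reductions of $f$ differ by a normal isomorphism, for the following three reasons.

1. Take two monotone colourings of one diagram, with sets $\Sigma$ and $\Sigma'$ of $U$-boxes. The intersection also defines a monotone colouring, so assume $\Sigma\subset\Sigma'$. The boxes of $\Sigma'\setminus\Sigma$, together with the wires passing them, form a morphism $L$ over $U\cap V$. The two normal forms are $(b'L)a$ and $b'(La)$. Their comparison is normal.

2. In a monotone diagram, insert one more zigzag in a shared wire. Give both new boxes the colour of the source of that wire. The colouring stays monotone. The normal form changes by an isomorphism of $a$ alone or of $b$ alone, which is normal.

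3. Any two patterns of insertions have a common refinement, obtained by placing the chains in series. The two isomorphisms from $f$ to this refinement agree by the interchange law.

Let $\nu_f$ be any reduction. By §2.3 it suffices to check two kinds of cells.

If $\theta$ is structural, then $\nu_g\theta$ is a reduction of $f$, by Lemma 5 and naturality. So $\nu_g\theta\nu_f^{-1}$ is normal.

Suppose $\theta=\Gamma[\theta_0]$, with $\theta_0:d\Rightarrow d'$ a generator of $\mathcal T_U$. Colour the hole $U$ and reduce $\Gamma$ by inserting one zigzag in every shared wire. Filling the hole with $d$ or $d'$, coloured entirely $U$, gives reductions of the source and target. With respect to these, $\theta$ has the form $b\alpha$ with $\alpha$ over $U$, which is normal. Generators of $\mathcal T_V$ are treated in the same way. This proves Claim B.

Claims A and B show that $R$ is full and faithful on $F(X,X')$. The theorem follows from (F1). ∎

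## 4. Tangential structures

We prove the first row of Theorem 1. Write $B=B_0$, and attach cells one at a time in order of dimension.

For each cell $e:D^k\to B$, choose a lift $\tilde e:D^k\to\mathrm{Fr}\,\xi$. This trivializes $e^*\xi$. By Lemma 6, the boundary of $\tilde e$ determines data in the bordism bicategory already constructed. We express these data in the earlier generators and adjoin the following.

- For $k=0$: the framed presentation, realized using the frame $\tilde e$.
- For $k=1$: an adjoint equivalence between the two boundary objects.
- For $k=2$: an invertible 2-morphism $w_e\Rightarrow\mathrm{id}$, where $w_e$ is the boundary loop.
- For $k=3$: the relation $r_e=\mathrm{id}$, where $r_e$ is the boundary sphere, viewed as a structured square.

For $k=1,2$, the new generator is realized by $\tilde e$ itself.

Fix $D$. For a space $K$ with a rank two bundle, let $T(K)$ be the space of $D$-valued theories on its bordism bicategory. By Theorem 7 and §2.2, $T$ is homotopy invariant and sends homotopy pushouts to homotopy pullbacks. Also, $T(\emptyset)$ is contractible. This settles the case $k=0$.

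If the bundle over $K$ is trivialized, restriction to points, intervals and squares gives a natural map
$$T(K)\to\mathrm{Map}(K,D^{\rm fd}).\tag{2}$$
It is an equivalence for the empty space, and for a point by (F3). Both sides send homotopy pushouts to homotopy pullbacks. So (2) is an equivalence for all spheres and discs. For $K=K'\cup_eD^k$ we obtain
$$T(K)\simeq T(K')\times^h_{\mathrm{Map}(S^{k-1},D^{\rm fd})}\mathrm{Map}(D^k,D^{\rm fd}).$$

The homotopy fibre of $T(K)\to T(K')$ over $Z$ is therefore:

- for $k=1$, the groupoid of equivalences between the values of $Z$ on the two boundary objects;
- for $k=2$, the set of isomorphisms $Z(w_e)\cong\mathrm{id}$;
- for $k=3$, a point if $Z(r_e)=\mathrm{id}$, and empty otherwise;
- for $k\ge4$, contractible, because $D^{\rm fd}$ is a 2-type.

By (F2), these are exactly the spaces of choices for the new generators and relations. The identification is evaluation on $\tilde e$, so it is induced by the realization functor. That functor therefore induces an equivalence on $\mathrm{Map}(-,D)$ for every $D$, and so is an equivalence.

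At limit stages, both the presented bicategory and the bordism bicategory are filtered colimits of the earlier ones. For the latter, this holds because bordisms and homotopies are compact. The criterion (F1) passes to such colimits. This proves the first row.

The presentation also shows that $T$ sends arbitrary disjoint unions to products. So $T$ sends all homotopy colimits of spaces over $BO(2)$ to limits. Every such space is the homotopy colimit of its points. Hence $T(B)$ is the space of sections of the bundle associated to $\mathrm{Fr}\,\xi$ with fibre $T(\mathrm{pt})\simeq D^{\rm fd}$, where $O(2)$ acts by changing the framing. This is the first assertion of Corollary 2.

## 5. Singularities

### 5.1 Lines

We treat a neighbourhood of the singular lines as an oplax transformation. This viewpoint comes from [JFS, M, St].

Up to contractible choice, a point with $\lambda$-structure is a point $p$ of the orientation double cover of $B_1$. Let $p,\bar p$ be the two points over $b\in B_1$. There is a cup $\emptyset\to p\sqcup\bar p$ and a cap $p\sqcup\bar p\to\emptyset$ with constant structure at $b$.

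For a theory $Z:\mathrm{Bord}(\xi)\to D$, let $\mathcal A_b(Z)$ be the groupoid of data
$$u_p:1\to Z(Y_p),\qquad u_{\bar p}:1\to Z(Y_{\bar p}),$$
$$\eta:Z(Y_{\rm cup})\Rightarrow u_p\otimes u_{\bar p},\qquad \varepsilon:Z(Y_{\rm cap})\circ(u_p\otimes u_{\bar p})\Rightarrow\mathrm{id}_1$$
satisfying two zigzag identities. For $q=p$ and $q=\bar p$, the identity says that applying $\eta$ and then $\varepsilon$ along the zigzag $z:q\to q$ gives the cell $Z(Y_z)u_q\Rightarrow u_q$ induced by straightening $z$.

Transposing $u_{\bar p}$ turns these data into $u_p$ together with a left adjoint. By uniqueness of adjoints, an isomorphism in $\mathcal A_b(Z)$ is the same as an isomorphism of $u_p$.

The groupoids $\mathcal A_b(Z)$ form a local system over $B_1$. A section of it is what Corollary 2 calls a flat $O(1)$-equivariant family. Since the fibres are 1-types, a section amounts to the following.

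- For each 0-cell: the data $(u_p,u_{\bar p},\eta,\varepsilon)$ with the two zigzag identities.
- For each 1-cell, with a chosen lift $e:p\to q$: an invertible cell $\tau_e:Z(Y_e)u_p\Rightarrow u_q$. Transport along the other lift is its inverse mate.
- For each 2-cell: the relation that transport of $u_p$ around its lifted boundary equals the cell induced by the null-homotopy.

These are the generators and relations of the second row. Let $F$ be obtained by adjoining them to $\mathrm{Bord}(\xi)$, presented tautologically. Then $F$ carries a section of $\mathcal A$.

There is a realization $R:F\to\mathrm{Bord}(\xi,Y)$. It sends $u_p$ to $(p,\mathrm{id})$. It sends $\eta$, $\varepsilon$ and $\tau_e$ to $[L,\mathrm{id}]$, with $L$ the cup, the cap and $e$ respectively. Write $u_P=\bigotimes_{p\in P}u_p$.

**Lemma 8.** For each $L:P\to P'$ in $\mathrm{Cob}(\lambda)$ there is a cell $\beta_L:Y_Lu_P\Rightarrow u_{P'}$ in $F$, with $R(\beta_L)=[L,\mathrm{id}]$. These cells are compatible with gluing, disjoint union, and 2-cells of $\mathrm{Cob}(\lambda)$.

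*Proof.* Mark finitely many interior points of $L$ as sources or sinks. Count incoming boundary points as sources and outgoing ones as sinks. Require the two types to alternate along each component, and require marks on every circle.

A marking decomposes $L$, up to a canonical 2-cell, into constant cups at the interior sources, then intervals, then constant caps at the interior sinks. Define $\beta_L$ by applying $\eta$ on the cups, transport on the intervals, and $\varepsilon$ on the caps.

Since $u,\eta,\varepsilon$ form a flat section, this is natural under deformations of marked bordisms. In particular, sliding the marks does not change it. Cancelling an adjacent interior source and sink does not change it either: deform the structure to be constant between them and use a zigzag identity.

Cancellation reduces any marking to no mark on a through-arc, one mark on any other arc, and one mark of each type on a circle. Any two such markings are related by sliding. So $\beta_L$ is independent of the marking.

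Markings can be carried along 2-cells, which gives naturality. They can be glued and juxtaposed, so the interchange law gives the other two compatibilities. The formula for $R(\beta_L)$ holds on cups, caps and intervals, hence always. ∎

The boxes $u_p$ have no inputs. So by Lemma 5, every 1-morphism $X\to X'$ of $F$ is structurally isomorphic to one of the form $W\circ(\mathrm{id}_X\otimes u_P)$, with $W$ in $\mathrm{Bord}(\xi)$. Its image under $R$ is $(P,W)$. All 1-morphisms of $\mathrm{Bord}(\xi,Y)$ arise this way up to isomorphism, since labels can be moved to 0-cells.

For a pair $(L,\sigma)$ as in §2.1, put
$$m(L,\sigma)=\big(W'(\mathrm{id}\otimes\beta_L)\big)\circ\big(\sigma(\mathrm{id}\otimes u_P)\big).$$
By Lemma 8, this depends only on $[L,\sigma]$, and $R\,m(L,\sigma)=[L,\sigma]$. Lemma 8 and the interchange law give
$$m(L',\sigma')\circ m(L,\sigma)=m(L'L,\ \sigma'Y_L\circ\sigma).$$

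Every 2-cell of $F$ has the form $m(L,\sigma)$ after regrouping its source and target. By §2.3 it suffices to check three cases.

- A structural cell permutes the $u$-boxes and identifies the remaining diagrams. Take $L$ to be that permutation.
- An old generator applied to a subdiagram changes only $W$. Take $L=\mathrm{id}$.
- For $\eta$, $\varepsilon$ or $\tau_e^{\pm1}$ applied to a subdiagram, take $L$ to be an identity together with the cup, the cap or $e^{\pm1}$. Then $W\cong W'(\mathrm{id}\otimes Y_L)$ canonically, and $\sigma$ is this isomorphism.

So $m$ and $R$ are inverse bijections on 2-cells. By (F1), this proves the second row.

### 5.2 Points

Adjoin to the presentation of $\mathrm{Bord}(\xi,Y)$ a generator $c_b:\mathrm{id}_1\Rightarrow\Lambda_b$ for each 0-cell $b$ of $B_2$. For each 1-cell $e:b\to b'$, impose $\Lambda_e\circ c_b=c_{b'}$. These data are the same as a flat family $c_b$ over all of $B_2$. Realize $c_b$ as $[\{b\},\mathrm{id}]$.

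For a pair $(Q,\theta)$ representing a 2-morphism with source $f$, consider the cell
$$\theta\circ\Big(\mathrm{id}_f\otimes\bigotimes_{q\in Q}c_q\Big).$$
It depends only on $[Q,\theta]$, by flatness and naturality of the symmetry. Its realization is $[Q,\theta]$.

Cells of this form include all old cells. They include each $\Gamma[c_b]$, because a hole without ports splits off as a tensor factor by Lemma 5. They are closed under vertical composition by the interchange law. So they exhaust the 2-cells, and the realization is bijective on 2-cells.

This completes the proof of Theorem 1. By (F2), it also completes the proof of Corollary 2. ∎

## 6. Proof of Theorem 3

Put $E=\mathrm{Fr}\,\xi$. Since $BO(2)$ is a 2-type, $\xi$ extends over $B_{\le2}$, and there is a fibration sequence
$$E_{\le2}\to B_{\le2}\to BO(2).\tag{3}$$
The map $B\to B_{\le2}$ is 3-connected. So the three "if" statements follow from homotopy invariance and Theorem 1.

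The space $BO(2)$ has finitely many cells in each dimension. Building the total space of (3) cell by cell over the base shows that $B_{\le2}$ has finite $n$-skeleton, up to homotopy, whenever $E_{\le2}$ does. It therefore suffices to prove the finiteness statements for $E_{\le2}$.

**(b)** Let $\rho:F(\mathcal P)\to\mathrm{Bord}(\xi)$ be an equivalence with $\mathcal P$ finite. By (F2) we may take $\rho$ strict. The images of the generators, and homotopies witnessing the relations, lie over a finite subcomplex $K\subset B$. So $\rho$ factors through $\mathrm{Bord}(\xi|_K)$.

Thus $\mathrm{Bord}(\xi|_K)\to\mathrm{Bord}(\xi)$ has a section up to equivalence. The section preserves the number of points. By Lemma 6, $E_{\le2}$ is a homotopy retract of $(E|_K)_{\le2}$, which has finite 3-skeleton. By Wall [W, Theorem A], a homotopy retract of a complex with finite $n$-skeleton is homotopy equivalent to such a complex. This proves (b).

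**(a)** Suppose $\mathcal P$ has finitely many generators, and let $\mathcal G$ be $\mathcal P$ without its relations. The realization $\rho:F(\mathcal G)\to\mathrm{Bord}(\xi)$ is essentially surjective on objects and 1-morphisms, and surjective on 2-cells. It factors through some $\rho_K:F(\mathcal G)\to\mathrm{Bord}(\xi|_K)$ with $K$ finite.

Each component of $E$ contains a one-point object $\rho(x)$, and this lies over $K$. So $E$ has finitely many components. Fix such a base point.

By Lemma 6, each element of $\pi_2E$ is $\rho(\theta)$ for some $\theta:\mathrm{id}_x\Rightarrow\mathrm{id}_x$ whose underlying surface is a square. Then $\rho_K(\theta)$ is a preimage in $\pi_2(E|_K)$.

Similarly, each element of $\pi_1E$ is represented by an interval $\rho(w)$ with $w:x\to x$. If $\rho(w)$ and $\rho(w')$ represent the same element, a square between them is some $\rho(\theta)$. Then $\rho_K(\theta)$ is a homotopy from $\rho_K(w)$ to $\rho_K(w')$. So $[\rho(w)]\mapsto[\rho_K(w)]$ is a well-defined homomorphism splitting $\pi_1(E|_K)\to\pi_1E$.

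Hence $\pi_1E$ is a retract of a finitely presented group, and is finitely presented. The kernel of $\pi_1(E|_K)\to\pi_1E$ is therefore finitely normally generated. Attach finitely many 2-cells to the chosen component of $E|_K$ to kill it. This gives a 2-connected map from a finite complex to the chosen component of $E$, and proves (a).

**(c)** Apply Corollary 2 to the identity functor of $D=\mathrm{Bord}(\xi)$. It gives an $O(2)$-equivariant map $E\to D^{\rm fd}$. By naturality of (2), its underlying map is the one in Lemma 6. So the one-point objects form the $O(2)$-space $E_{\le2}$.

These objects have an intrinsic description: they are the non-units that are not a tensor product of two non-units. An equivalence of bordism bicategories therefore induces an equivariant equivalence $E_{\le2}\simeq E'_{\le2}$. Take homotopy orbits and use (3). ∎

## 7. Proof of Corollary 4

The fully dualizable $k$-algebras are the separable ones [SP, §3.8]. Each is Morita equivalent to $k^n$ for a unique $n\ge0$. The corresponding component $\mathcal X_n$ of $D^{\rm fd}$ has $\pi_1=\Sigma_n$ and $\pi_2=(k^\times)^n$.

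Let $\mathcal E_n\to BO(2)$ be its Borel construction. We may assume $B$ is connected. By Corollary 2, theories are lifts of $B\to BO(2)$ to some $\mathcal E_n$.

The algebra $k^n$, with trace $\sum x_i$ and trivial involution, defines an unoriented theory [SP, §3.8]. The group $\Sigma_n$ acts on it. This gives a map $B\Sigma_n\times BO(2)\to\mathcal E_n$ over $BO(2)$ that is an isomorphism on $\pi_1$ of each fibre. So fibrewise 1-truncation exhibits $\mathcal E_n$ as a $K((k^\times)^n,2)$-fibration over $B\Sigma_n\times BO(2)$ with a section.

The group $\Sigma_n$ permutes the factors of $(k^\times)^n$. A reflection inverts them. Indeed, a reflection exchanges the two framed points, and compatibility with the evaluation forces the components $m_\pm$ of an automorphism of the identity transformation to satisfy $m_+m_-=1$.

A lift therefore consists of an $n$-sheeted covering $\hat B\to B$ and a class in $H^2$ of $B$ with these twisted coefficients. By Shapiro's lemma, that group is the twisted group $H^2(\hat B;k^\times)$. ∎
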